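\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\Omb}{\breve{\Omega}}
\newcommand{\zh}{\hat 0}
\newcommand{\oh}{\hat 1}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Sorting in ordered set partition posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Sundaram proved that lexicographic order is a recursive atom ordering of the lattice of ordered set partitions whose block sizes are divisible by $d$. We give a short proof of this theorem which has no cases and consists of sorting two adjacent blocks. The same idea answers two of their questions: this lattice has an EL-labeling, and the poset with block sizes congruent to $1$ modulo $d$ is shellable. We also give short derivations of their formulas for homology representations, and of a corrected form of their Catalan formula for the M\"obius function.
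\end{abstract}

\section{Introduction}

Fix positive integers $d$ and $m$, and write $[n]=\{1,\ldots,n\}$. An \emph{ordered set partition} of $[n]$ is a list $\om=(B_1,\ldots,B_k)$ of disjoint nonempty \emph{blocks} with union $[n]$. Its \emph{length} is $\ell(\om)=k$. To \emph{erase} a comma is to replace the two blocks next to it by their union, and $\psi\le\om$ means that $\om$ arises from $\psi$ by erasing commas. A comma between blocks $A$ and $B$, with $A$ on the left, is a \emph{descent} if
$$
\max A>\min B.
$$

For $n=dm$, let $\Om_n^{(d)}$ be the poset of ordered set partitions of $[n]$ having all block sizes divisible by $d$, together with a new least element $\zh$. Its greatest element is $\oh=([n])$, and its atoms are the partitions with all blocks of size $d$. Above $\zh$, a cover $\psi\lessdot\om$ erases a single comma. So the poset is graded of rank $m$, and $[\psi,\oh]$ is the Boolean algebra of sets of commas of $\psi$.

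The first result announced by Sagan and Sundaram in their study of these posets is that lexicographic order is a recursive atom ordering of $\Om_n^{(d)}$ \cite[Theorem 2.7]{SS}. Our main purpose is to simplify its proof. Their argument treats $d=1$ first and then locates the first disagreement between two atoms. Depending on the blocks which follow, it exchanges either two blocks or two elements. It also needs a lemma about semimodular lattices. The proof below examines only one atom, makes only one kind of move, and verifies the definition directly.

As noted in \cite{SS}, the existence of some recursive atom ordering also follows by combining the shellability of the Boolean algebra with theorems on rank-selection \cite{Bj80} and on face lattices \cite{BW}; compare Ehrenborg and Jung \cite{EJ}. We use none of these. Sorting is, of course, an old idea in this subject. It underlies Bj\"orner's shelling of Coxeter complexes by linear extensions of the weak order \cite{Bj84}, and it appears for ordered set partitions in the work of Ehrenborg, Morel, and Readdy \cite{EMR}. For $d=1$, Rossi \cite{Ro} shows that these linear extensions are recursive atom orderings.

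We proceed as follows. Section~\ref{shell} concerns the shellability of $\Om_n^{(d)}$.
\begin{itemize}
\item Theorem~\ref{RAO} is the recursive atom ordering theorem. Its proof does not depend on anything after it.
\item Theorem~\ref{EL} gives an EL-labeling, answering \cite[Question 2.8]{SS}.
\end{itemize}
Section~\ref{action} is about group actions.
\begin{itemize}
\item Theorems~\ref{rank}, \ref{whit}, and \ref{triv} recover the formulas of \cite{SS} for rank-selected homology, Whitney homology, and the trivial representation.
\end{itemize}
In Section~\ref{one} the block sizes are congruent to $1$ modulo $d$.
\begin{itemize}
\item Theorem~\ref{RAO1} proves shellability, answering \cite[Question 6.6]{SS}.
\item Theorem~\ref{mu} computes the M\"obius function of all intervals avoiding $\zh$.
\end{itemize}

\section{Shellability of $\Om_n^{(d)}$}
\label{shell}

\subsection{The recursive atom ordering}

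Let $P$ be a finite graded poset with $\zh$ and $\oh$. Following Bj\"orner and Wachs \cite{BW}, an ordering $a_1,a_2,\ldots$ of its atoms is a \emph{recursive atom ordering}, or \emph{RAO}, if $P$ has rank at most $1$ or the following conditions hold.
\begin{enumerate}
\item[(R1)] Each $[a_k,\oh]$ has an RAO which begins with those of its atoms that cover some $a_i$ with $i<k$.
\item[(R2)] If $i<k$ and $a_i,a_k<y$, then some $x\le y$ covers both $a_k$ and an earlier atom.
\end{enumerate}
They proved that $P$ has an RAO if and only if it is CL-shellable \cite[Section 3]{BW}. Such posets are shellable and hence Cohen--Macaulay.

The \emph{lexicographic order} of \cite{SS} compares two $d$-element sets by writing them as decreasing words. It compares two atoms of $\Om_n^{(d)}$ at the first block where they differ. We need only the fact that, among the $d$-element subsets of any set, the one formed by the $d$ smallest elements comes first.

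\begin{thm}[{\cite[Theorem 2.7]{SS}}]
\label{RAO}
Lexicographic order is an RAO of $\Om_n^{(d)}$. Consequently $\Om_n^{(d)}$ is CL-shellable and Cohen--Macaulay.
\end{thm}

\begin{proof}
Every ordering of the atoms of a Boolean algebra is an RAO: (R2) holds because two atoms are covered by their join, and (R1) holds by induction on the rank. Since each $[a_k,\oh]$ is Boolean, this gives (R1) for $\Om_n^{(d)}$.

For (R2), fix $\om$. Call an atom $a\le\om$ \emph{sorted} if no descent of $a$ has to be erased to reach $\om$. Exactly one atom below $\om$ is sorted. It is obtained by writing each block of $\om$ in increasing order and cutting it into pieces of size $d$.

Suppose $a\le\om$ is not sorted. Erase one of the offending descents, say between $A$ and $B$, to get $x$ with $a\lessdot x\le\om$. Now split $A\cup B$ again, putting its $d$ smallest elements on the left. This gives an atom $a'\lessdot x$, and $a'$ precedes $a$ because $\max A>\min B$.

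In particular, the first atom below $\om$ is the sorted one. So if $i<k$ and $a_i,a_k<\om$, then $a=a_k$ is not sorted, and $x$ and $a'$ verify (R2).
\end{proof}

To illustrate, let $d=2$ and $\om=(123456)$. The first comma of $a=(15,24,36)$ is a descent, and it gives $x=(1245,36)$ and $a'=(12,45,36)$. The proof applies unchanged to any ordering of the atoms in which $a'$ always precedes $a$.

\subsection{An EL-labeling}

An \emph{EL-labeling} assigns elements of a totally ordered set to the covers of a poset so that every interval has exactly one maximal chain with weakly increasing labels, and the label sequence of this chain lexicographically precedes those of all the others. Rossi \cite{Ro} found EL-labelings of $\Om_n^{(1)}$, the face lattice of the permutohedron, by computer for $n\le5$. He conjectured that they exist for all $n$, and with a prescribed set of labels. We prove existence for all $n$ and $d$, but with different labels. Placing the labels of the atoms between those of two kinds of merges is in the spirit of Wachs's signed labeling of the unordered $d$-divisible partition lattice \cite{Wa}.

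Name each comma by the number $p$ of elements of $[n]$ to its left. This number is unaffected when other commas are erased. If comma $p$ of $\psi$ has the block $B$ on its right, give the cover which erases it the label
$$
\la_p(\psi)=
\begin{cases}
(\min B,\,-p)&\text{if $p$ is a descent of $\psi$,}\\
(n+2,\,-p)&\text{otherwise.}
\end{cases}
$$
Give $\zh\lessdot a_i$ the label $(n+1,i)$, where $a_1,a_2,\ldots$ are the atoms in lexicographic order. Pairs are compared lexicographically. Note that different commas always have different labels.

\begin{lem}
\label{drop}
Let $p\ne q$ be commas of $\psi$, and let $\psi'$ be obtained by erasing $p$. Then
$$
\la_q(\psi')=\la_q(\psi)\qquad\text{or}\qquad \la_p(\psi)<\la_q(\psi')<\la_q(\psi).
$$
\end{lem}

\begin{proof}
Suppose the label of $q$ changes. Then $p$ and $q$ are the two commas separating three consecutive blocks $A,B,C$ of $\psi$.

If $p<q$, then the block to the right of $q$ remains $C$. So the change must be that $q$ becomes a descent, which means $\max B<\min C<\max A$. Thus $p$ is a descent of $\psi$, and the three labels are
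$$
(\min B,-p)<(\min C,-q)<(n+2,-q).
$$

If $q<p$, then a change requires that $\min C<\min B$ and that $q$ be a descent of $\psi'$. Again $p$ is a descent of $\psi$, and
$$
\la_p(\psi)=(\min C,-p)<(\min C,-q)=\la_q(\psi').
$$
Finally, the first coordinate of $\la_q(\psi)$ is $\min B$ or $n+2$, and both exceed $\min C$.
\end{proof}

\begin{thm}
\label{EL}
The labeling above is an EL-labeling of $\Om_n^{(d)}$.
\end{thm}

\begin{proof}
Consider $[\psi,\om]$ with $\psi\ne\zh$. Its maximal chains are the orders in which the required commas can be erased. The lexicographically first is the \emph{greedy} chain, which always erases the required comma having the least current label. By Lemma~\ref{drop}, after such a step all remaining required commas have labels larger than the one just used. So the greedy chain is increasing. Any other chain at some point erases $p$ while a required comma $q$ has a smaller label. By the lemma, the label of $q$ never goes up. So it is still smaller when $q$ is erased, and the chain is not increasing.

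Now consider $[\zh,\om]$. Its lexicographically first chain goes to the first atom below $\om$, which is the sorted one, and then proceeds greedily. It never erases a descent, so all its labels after the first have first coordinate $n+2$. Hence it is increasing, and by the previous paragraph no other chain through this atom is. A chain through any other atom must erase a descent of that atom. Since labels never go up, the label used has first coordinate at most $n$. This is smaller than the chain's initial label, so the chain is not increasing.
\end{proof}

\section{Group actions}
\label{action}

All homology is reduced and rational. Let a group $G$ act on a Cohen--Macaulay poset $P$ of rank $m$. For $T\subseteq[m-1]$, let $\alpha_P(T)$ be the permutation module on chains with rank set $T$, and let $\beta_P(T)$ be the top homology of the subposet formed by the ranks in $T$. Stanley \cite[Section 1]{St} showed, using the Hopf trace formula, that
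\begin{equation}
\label{hopf}
\beta_P(T)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}\alpha_P(U)
\end{equation}
as virtual modules. The same inclusion-exclusion relates the numbers
$$
N_k(U)=\#\{\sigma\in\fS_k\mid\Des\sigma\subseteq U\}
\quad\text{and}\quad
D_k(T)=\#\{\sigma\in\fS_k\mid\Des\sigma=T\},
$$
where $\Des\sigma=\{i\mid\sigma(i)>\sigma(i+1)\}$. That is,
\begin{equation}
\label{des}
D_k(T)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}N_k(U).
\end{equation}

The \emph{barycentric subdivision} $Q$ of $P$ consists of the chains of $P\setminus\{\zh,\oh\}$, ordered by inclusion, with a greatest element adjoined. It is again Cohen--Macaulay of rank $m$ \cite[Section 8]{St}. Let $F_t=\sum_{|S|=t}\alpha_P(S)$ be the permutation module on $t$-element chains. Part (a) of the next theorem is due to Stanley \cite[Proposition 8.1]{St}. Part (b) is obtained in \cite{SS} both through Whitney homology and from Stanley's formula for $\beta_Q$. It needs only a cancellation.

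\begin{thm}[{\cite[Theorem 4.4]{SS}}]
\label{rank}
Let $T=\{t_1<\cdots<t_r\}\subseteq[m-1]$ be nonempty, and put $t=t_r$ and $T'=T\setminus\{t\}$.
\begin{enumerate}
\item[(a)] We have $\alpha_Q(T)=N_t(T')\,F_t$, where $N_t(T')=\binom{t}{t_1,\,t_2-t_1,\,\ldots,\,t_r-t_{r-1}}$.
\item[(b)] We have $\beta_Q(T)+\beta_Q(T')=D_t(T')\,F_t$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Given a chain $c_1\subset\cdots\subset c_r$ in $Q$ with rank set $T$, number the elements of $c_r$ from bottom to top. The chain is determined by $c_r$ together with a flag of subsets of $[t]$ having the sizes in $T'$, and $G$ leaves this flag unchanged. The multinomial coefficient counts these flags. So does $N_t(T')$, as one sees by listing the successive differences of a flag, each in increasing order.

\medskip

(b) Expand both summands by \eqref{hopf}. The terms with $t\notin U$ cancel. By (a) and \eqref{des}, what remains is
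$$
\sum_{V\subseteq T'}(-1)^{|T'\setminus V|}N_t(V)\,F_t=D_t(T')\,F_t. \qedhere
$$
\end{proof}

Now let $G=\fS_{dm}$, and let $P$ consist of the subsets of $[dm]$ with size divisible by $d$. Sending $(B_1,\ldots,B_k)$ to its chain of \emph{partial unions} $B_1\cup\cdots\cup B_i$, $1\le i<k$, identifies the dual of $\Om_{dm}^{(d)}$ with $Q$. The preceding proof used the Cohen--Macaulay property only for $Q$, where it now follows from Theorem~\ref{RAO}. Here $F_t$ permutes the partitions with $t+1$ blocks. These have one orbit for each list of block sizes, with a Young subgroup as stabilizer. So the Frobenius characteristic is
$$
\ch F_t=\sum_{\gamma\in\mathcal C(m,t+1)}h_{d\gamma_1}\cdots h_{d\gamma_{t+1}},
$$
where $\mathcal C(m,k)$ is the set of compositions of $m$ with $k$ parts and $h_i$ is the complete homogeneous symmetric function. With this substitution, Theorem~\ref{rank} becomes the description of the corank-selected subposets of $\Om_{dm}^{(d)}$ in \cite[Theorem 4.7]{SS}.

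For $0\le k\le m-1$, the \emph{Whitney homology} $W\!H_{m-k}$ of $\Om_{dm}^{(d)}$ is the direct sum of the top homologies of the open intervals $(\zh,\om)$ with $\ell(\om)=k+1$. The \emph{dual Whitney homology} $W\!H_k^*$ uses the intervals $(\om,\oh)$ instead, with $W\!H^*_0$ trivial by convention. Let $\beta_{dm}$ be the Frobenius characteristic of the top homology of $\Om_{dm}^{(d)}$.

\begin{thm}[{\cite[Theorem 3.4]{SS}}]
\label{whit}
For $0\le k\le m-1$ we have
$$
W\!H_k^*=F_k\qquad\text{and}\qquad
\ch W\!H_{m-k}=\sum_{\gamma\in\mathcal C(m,k+1)}\beta_{d\gamma_1}\cdots\beta_{d\gamma_{k+1}}.
$$
\end{thm}

\begin{proof}
The interval $[\om,\oh]$ is Boolean, so its homology has dimension one, and the stabilizer of $\om$ fixes it pointwise. This proves the first equation.

Identify each $\psi$ satisfying $\zh<\psi\le\om$ with the set of its partial unions that are not partial unions of $\om$. These sets form a simplicial complex whose barycentric subdivision is the order complex of $(\zh,\om)$. An element of the stabilizer of $\om$ which fixes a face fixes all its vertices. By Theorem~\ref{RAO} and the Hopf trace formula, the top homology is therefore the virtual permutation module on these $\psi$, each taken with sign $(-1)^{m-\ell(\psi)}$. To choose $\psi$ is to choose an ordered partition of each block of $\om$ independently, and the signs multiply. So this module is the outer tensor product of the corresponding modules for the individual blocks. Inducing to $\fS_{dm}$ and summing over the lists of block sizes gives the second equation.
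\end{proof}

Let $b_m(T)$ and $b_m'(T)$ be the multiplicities of the trivial representations of $\fS_{dm}$ and $\fS_{dm-1}$, respectively, in the top homology of the subposet of $\Om_{dm}^{(d)}$ with corank set $T$.

\begin{thm}[{\cite[Theorems 5.1 and 5.4]{SS}}]
\label{triv}
For $m\ge2$ and $T\subseteq[m-1]$ we have $b_m(T)=D_{m-1}(T)$ and
$$
b_m'(T)=
\begin{cases}
mD_{m-1}(T)-(m-1)D_{m-2}(T)&\text{if $m-1\notin T$,}\\
(m-1)D_{m-2}(T\setminus\{m-1\})&\text{if $m-1\in T$.}
\end{cases}
$$
Thus $b_m(T)=0$ exactly when $m-1\in T$, and $b_m'(T)=0$ exactly when $m-2,m-1\in T$.
\end{thm}

\begin{proof}
Let $U\subseteq[m-1]$ and $t=\max U$, with $t=0$ if $U$ is empty. Theorem~\ref{rank} (a) gives $\alpha_Q(U)=N_t(U)F_t$. Choosing the first $t$ letters of a permutation shows that $N_k(U)=\binom ktN_t(U)$ for $k\ge t$.

The partitions with $t+1$ blocks have $\binom{m-1}{t}$ orbits under $\fS_{dm}$. Under $\fS_{dm-1}$, an orbit also records which block contains $dm$, so the number of orbits is
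$$
(t+1)\binom{m-1}{t}=m\binom{m-1}{t}-(m-1)\binom{m-2}{t}.
$$
Hence the two trivial multiplicities in $\alpha_Q(U)$ are $N_{m-1}(U)$ and $mN_{m-1}(U)-(m-1)N_{m-2}(U)$, where the last term is omitted if $m-1\in U$. Applying \eqref{hopf} and \eqref{des} gives the formulas. The last assertion follows because $D_k(T)>0$ exactly when $T\subseteq[k-1]$, and $b_m'(T)\ge b_m(T)$.
\end{proof}

\section{Block sizes congruent to $1$ modulo $d$}
\label{one}

Let $n=dm+1$. Write $\Omb_n^{(d)}$ for the poset of ordered set partitions of $[n]$ with all block sizes congruent to $1$ modulo $d$, again with $\zh$ adjoined. Its atoms are the permutations of $[n]$. If $\psi\le\om$, then the number of blocks of $\psi$ inside any block of $\om$ is congruent to $1$ modulo $d$. It follows that a cover above $\zh$ merges a \emph{window} of $d+1$ consecutive blocks, and that the poset is graded.

\begin{thm}
\label{RAO1}
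Lexicographic order on permutations is an RAO of $\Omb_n^{(d)}$. In particular, this poset is shellable.
\end{thm}

\begin{proof}
For (R1) we show that, when $\psi\ne\zh$, every ordering of the atoms of $[\psi,\oh]$ is an RAO. By induction on the rank of the interval, it suffices to show that any two of these atoms lying below $\om$ are covered by a common element $z\le\om$. (This is the total semimodularity of \cite[Section 5]{BW}.) If the two windows are disjoint, merge both to obtain $z$. Otherwise they lie in one block $C$ of $\om$, and their union consists of at least $d+2$ and at most $2d+1$ blocks of $\psi$. By the congruence, $C$ contains at least $2d+1$ blocks of $\psi$. Extend the union to exactly $2d+1$ consecutive blocks inside $C$, and merge these to obtain $z$.

For (R2), exactly one permutation below $\om$ has no descent inside a block of $\om$. Any other permutation $a\le\om$ has a descent inside some block, and that block has at least $d+1$ elements. Merge a window which lies in this block and contains the descent, obtaining $x$ with $a\lessdot x\le\om$. Sorting the window gives an earlier atom covered by $x$. Now conclude as in Theorem~\ref{RAO}.
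\end{proof}

An example in \cite[Section 6]{SS} is offered to show that lexicographic order violates (R1) in $\Omb_7^{(2)}$. What it shows is that the elements covering an atom cannot always be listed lexicographically as well. Condition (R1) allows them to be listed in another order.

We finish with the M\"obius function. The numbers
$$
C_{k,d}=\frac{1}{(d-1)k+1}\binom{dk}{k}
$$
are the coefficients of the unique power series satisfying $C(z)=1+zC(z)^d$. In \cite[Theorem 6.4]{SS}, the value $(-1)^kC_{k,d}$ is stated for every interval $[\psi,\om]$ of rank $k$ with $\psi\ne\zh$. The proof there uses an involution on lattice paths, and earlier proofs by Narayana and by Kim and Stanton are cited. The value is correct for $\om=\oh$, but not in general. For $d=2$, the interval from $(1,2,3,4,5,6,7)$ to $(123,456,7)$ is Boolean of rank $2$, so its M\"obius number is $1$ while $C_{2,2}=2$. The correct statement is as follows. We prove it by the standard device of turning M\"obius inversion into inversion of a power series, as in Haiman and Schmitt \cite{HS}.

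\begin{thm}
\label{mu}
Let $\zh<\psi\le\om$ in $\Omb_n^{(d)}$, where the $i$th block of $\om$ is a union of $dk_i+1$ blocks of $\psi$. Then
$$
\mu(\psi,\om)=\prod_i(-1)^{k_i}C_{k_i,d}.
$$
\end{thm}

\begin{proof}
Let $K_k$ be the poset of compositions of $dk+1$ into parts congruent to $1$ modulo $d$, ordered by coarsening, and let $\mu_k$ be its M\"obius number. Then $[\psi,\om]\cong\prod_iK_{k_i}$. In the same way, the interval below $\gamma\in K_k$ is a product with one factor for each part of $\gamma$.

Put $M=\sum_{k\ge0}\mu_kx^{dk+1}$. The sum of $\mu(\zh,\gamma)$ over $\gamma\in K_k$ is $1$ for $k=0$ and is $0$ otherwise. Grouping the compositions by their number of parts gives
$$
M+M^{d+1}+M^{2d+1}+\cdots=x,
$$
that is, $M=x(1-M^d)$. Writing $M=xC(-x^d)$ turns this into $C(z)=1+zC(z)^d$. Therefore $\mu_k=(-1)^kC_{k,d}$.
\end{proof}

Theorems~\ref{EL} and~\ref{RAO1} suggest one more problem.

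\begin{question}
Is there an EL-labeling of $\Omb_n^{(d)}$ for $d\ge2$?
\end{question}

\end{document}
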